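# Transmission of Fast Nonlinear Schrödinger Solitons by a Potential Ramp

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the transmission coefficients of a fast soliton of the 1-d cubic Schrödinger equation which meets a linear ramp whose height is close to its kinetic energy. The formula holds as $t\to\infty$, in the limit of large velocity $v$, uniformly for ramp widths $0\le x_0\le Cv$. There is a linear crossover at $x_0\sim\sqrt v$, described by Airy functions, and a nonlinear one at $x_0\sim v$, described by the evolution of a chirped soliton. In particular, we prove that the transmission is a nonmonotonic function of the width, an effect seen in simulations by Frauenkron and Grassberger.

## 1 Introduction

A soliton of the nonlinear Schrödinger equation (NLSE) follows Newton's law in a slowly varying potential [1], but a strong force can tear it apart. Frauenkron and Grassberger [2] showed this numerically for a linear ramp joining two constant potentials. For a ramp slightly higher than the kinetic energy, they also found that the transmitted mass and energy are not monotonic in the width of the ramp, and they left this unexplained. Frauenkron [3] confirmed the maximum and suggested a nonlinear resonance. Related numerical and experimental work has stressed the role of the soliton's velocity spread at wide steps and barriers [4, 5].

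Rigorous results on splitting concern fast solitons and localized potentials. Holmer, Marzuola and Zworski [6] and Datchev and Holmer [7] treated delta potentials, Abou Salem and Sulem [8] resonant barriers, and Hogan and Murphy [9] fixed decaying potentials. In these works the collision is so short that linear scattering determines the transmission, and the solution is followed for times at most logarithmic in $v$. Perelman [10] reached infinite times for nonlinearities of quintic type. For the cubic case, a description global in time is listed as open in [9].

Our first purpose is to derive the transmission coefficients for the model of [2] at $t=\infty$. We include long ramps, on which the collision is nonlinear at leading order, and we obtain a proof of the nonmonotonicity.

Our second purpose is to give a method for showing that transmitted mass never returns. It combines a modulated energy, in the spirit of [11], with a conserved density of the Zakharov–Shabat system [12]. The use of such densities for space-time bounds is due to Harrop-Griffiths, Killip and Vişan [13]. We also use the interaction Morawetz identity [14] and the accelerated frame of Chen and Liu [15].

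## 2 The incoming soliton

The equation is
$$i\Psi_t=-\tfrac12\Psi_{xx}-|\Psi|^2\Psi+V\Psi ,\tag{1}$$
where $V=0$ for $x<0$, $V=Fx$ for $0\le x\le x_0$, and $V=V_0=Fx_0$ for $x>x_0$. The sharp step $x_0=0$ is included. Region II is $x>0$. We fix $s\in\mathbb R$ and take
$$V_0=\tfrac12v^2+sv .$$
Thus the height differs from the kinetic energy by an amount comparable to the energy spread of the soliton.

Let $S(y)=\frac12\operatorname{sech}(y/2)$, with unitary Fourier transform $\hat S(p)=\sqrt{\pi/2}\operatorname{sech}\pi p$. At an arbitrary time $t_0\le-1$, $\Psi$ coincides with
$$\Psi_s=e^{i(vx-v^2t/2+t/8)}S(x-vt).$$
The solution is global and lies in $C(H^2)\cap C^1(L^2)$ [16].

We write $\|\cdot\|$ for the $L^2$ norm, $H=-\frac12\partial_x^2+V$, $p=-i\partial_x$, and $a_\pm=\max(\pm a,0)$. The symbols $o(1)$ and $\ll$ refer to $v\to\infty$. Constants in $\lesssim$ may depend on quantities fixed before this limit, but those in $O(\varepsilon)$ are absolute. Errors between functions are measured in $L^2$.

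With $\rho=|\Psi|^2$ and $j=\operatorname{Im}\bar\Psi\Psi_x$,
$$\rho_t+j_x=0,\qquad j_t+\big(|\Psi_x|^2-\tfrac14\rho_{xx}-\tfrac12\rho^2\big)_x=-V'\rho .\tag{2}$$
The mass $\int\rho=1$ and the energy $E=\int(\frac12|\Psi_x|^2-\frac12\rho^2+V\rho)=\frac12v^2+O(1)$ are conserved. Since $\|\rho\|_\infty\le\|\partial_x|\Psi|\|$,
$$\|\Psi_x\|^2\lesssim v+\Delta\lesssim v^2,\qquad \Delta=\int(V_0-V)\rho .\tag{3}$$
The momentum $P=\int j$ obeys $\dot P=-\int V'\rho\le0$. Hence
$$\iint V'\rho\,dx\,dt\lesssim v .\tag{4}$$
The mass on the ramp is uniformly continuous in $t$, because $\Psi$ is bounded in $H^1$ and $\Psi_t$ in $H^{-1}$. By eq. (4) it therefore tends to zero as $t\to\infty$.

If $\tilde\Psi$ satisfies eq. (1) up to a residual $\mathcal R$, then $e=\Psi-\tilde\Psi$ obeys
$$\tfrac{d}{dt}\|e\|\lesssim(\|\Psi\|_\infty^2+\|\tilde\Psi\|_\infty^2)\|e\|+\|\mathcal R\| .\tag{5}$$
For $\tilde\Psi=\Psi_s$ and $t<0$ we have $\|\mathcal R\|\lesssim v^2e^{vt/2}$ and $\|\Psi\|_\infty^2\lesssim1+v\|e\|$. A continuity argument gives
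$$\|\Psi-\Psi_s\|\lesssim ve^{vt/2},\qquad t_0\le t\le-v^{-3/4}.\tag{6}$$

## 3 Monotone functionals

The first estimate controls the nonlinearity during the collision.

**Lemma 1.** *Let $I$ be a time interval with $|I|\lesssim1$, and $\Lambda=1+\sup_I\|\Psi_x\|$. For any $\tilde\Psi$, including $\tilde\Psi=0$,*
$$\int_I\|\Psi\|_\infty^2dt\le2\int_I\|\tilde\Psi\|_\infty^2dt+C\Big(|I|^2\Lambda\sup_I\|\Psi-\tilde\Psi\|^2\Big)^{1/3}.$$

*Proof.* Put $n(x)=\int\operatorname{sgn}(x-y)\rho(y)dy$, so $|n|\le1$. By eq. (2),
$$\frac d{dt}\int nj=\int\rho_x^2-\int\rho^3-\int nV'\rho .$$
The inequality $\|f\|_\infty\lesssim\|f\|_1^{1/3}\|f'\|^{2/3}$ gives $\int\rho^3\le\frac12\|\rho_x\|^2+C$. Also $\int_I\int V'\rho\le2\Lambda$. Thus $\int_I\|\rho_x\|^2dt\lesssim\Lambda$. Apply the same inequality to $f=(\rho-2\|\tilde\Psi\|_\infty^2)_+\le2|\Psi-\tilde\Psi|^2$ and use Hölder's inequality in time. ∎

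For the rest of this section, assume $x_0\ge4$ and let $q,Q,d$ satisfy
$$\sqrt v\le q\ll Q\ll v,\quad F\lesssim q^2,\quad v^{-1/2}\le d\ll1,\quad \frac q{Fd}+\frac{d^4Fq}{\sqrt v}\to0 .\tag{7}$$
Choose a smooth $\chi$ with values in $[0,1]$ and uniformly bounded derivatives, supported in $[0,x_0-1]$ and equal to 1 on $[1,x_0-2]$. Put
$$B=\Big(q^2+2F\int_x^\infty\chi\Big)^{1/2},\qquad\omega=-B'=F\chi/B,\qquad Y=\Psi_x+iB\Psi .$$
Then $B^2=q^2+2(V_0-V)+O(F)$, so $-B$ is essentially the velocity of a particle sliding down the ramp. Note that $\|\rho\|_\infty\le\|Y\|$ and $\operatorname{Im}\bar\Psi Y=j+B\rho$.

**Lemma 2.** *If $\|Y(t')\|\lesssim q$, then*
$$\sup_{t\ge t'}\|Y\|^2+\int_{t'}^\infty\!\!\int\omega|Y|^2\lesssim q^2,\qquad\int_{t'}^\infty\!\!\int_{x_0-1}^{x_0}\rho\lesssim\frac qF .$$

*Proof.* The functional
$$M=\tfrac12\|Y\|^2-\tfrac12\int\rho^2=E+\int Bj+\int(\tfrac12B^2-V)\rho$$
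is at least $\frac14\|Y\|^2-\frac14$. By eq. (2),
$$\dot M=-\int\omega|Y|^2-\int(1-\chi)V'(B\rho+j)+\int(\tfrac12\omega\rho^2+\tfrac14\omega''\rho).\tag{8}$$
On an interval $[t',t]$ define $R(x)=\int\rho\,dt$, $K(x)=\int|Y|^2dt$, $\mu=\sup\|Y\|$, and
$$D=\int\omega K+\int(1-\chi)V'BR .$$
Mass conservation gives $|\int j\,dt|\le1$ at every $x$. So the term with $j$ in eq. (8) contributes at most $3F$.

Moreover, $B\rho\le-2j+|Y|^2/B$ implies $BR\le2+K/B$. On the ramp, therefore,
$$FBR\le2F+\omega K+(1-\chi)FBR .$$
Since $F\lesssim q^2$, we have $|\omega''|\lesssim F/B$ and $F\int_0^{x_0}B^{-2}\lesssim\log v$. The last term of eq. (8) then contributes at most
$$C(1+\mu)\int_0^{x_0}\frac{FR}B\,dx\lesssim(1+\mu)(\log v+D/q^2).$$
As long as $\mu\le q^{3/2}$, this yields $\|Y(t)\|^2+D\lesssim q^2$. By continuity the bound holds for all $t\ge t'$. Finally, $\chi=0$ and $B=q$ on $[x_0-1,x_0]$. ∎

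Now fix $L=10^{-3}$ and $0<\kappa<1$, and define
$$h_0(x)=\big(1-e^{-(x-x_0)/L}\big)_+,\qquad m(p)=\tfrac2\pi\big(\arctan(p/\kappa)-\arctan\kappa p\big).$$
The function $m$ is a smoothed sign, and $|m|\le1$.

**Lemma 3.** *If $\|Y(t')\|\lesssim q$, then uniformly for $t\ge t''\ge t'$,*
$$\int_{x_0}^\infty\rho(t)\ge\big\langle m(p/\sqrt v)\sqrt{h_0}\,\Psi(t''),\sqrt{h_0}\,\Psi(t'')\big\rangle-o(1).$$

*Proof.* Let $\kappa\sqrt v\le z\le\sqrt v/\kappa$. By contraction, the equation $w=(z-\partial_x)^{-1}(\Psi+\bar\Psi w^2)$ has a solution with $\|w\|_\infty^2\le1/z$ and $\|w\|\le2/z$. It is $C^1$ in time with values in $H^1$, and it solves the Riccati equation
$$w_x=zw-\Psi-\bar\Psi w^2 .\tag{9}$$
Define
$$r=w_t+iVw-\tfrac i2\big[(z^2+2\rho)w-z\Psi-\Psi_x+(\bar\Psi_x-z\bar\Psi)w^2\big].$$
Substitution of eqs. (1) and (9) gives
$$r_x=(z-2\bar\Psi w)r+iV'w,\qquad(\bar\Psi w)_t+J_x=\bar\Psi r,\tag{10}$$
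where $J=\frac i2(\rho+\bar\Psi_xw-z\bar\Psi w)$. Since $r\in L^2$, the first equation shows that $r=0$ for $x>x_0$, and that $|r(x)|\le2F\int_x^{x_0}e^{-z(y-x)}|w|dy$ for $x<x_0$.

By Lemma 2 there is $x_1\in[x_0-d,x_0]$ with $\int_{t'}^\infty\rho(t,x_1)dt\lesssim q/(Fd)$. Put $h=(1-e^{-(x-x_1)/L})_+$ and $\varphi=h'$. The integrals that follow are over $x>x_1$. For $D_z=\operatorname{Im}\int h\bar\Psi w$, eq. (10) gives
$$\dot D_z=\int\varphi\operatorname{Im}J+\operatorname{Im}\int h\bar\Psi r .$$

*The flux term.* Let $\sigma=\operatorname{Re}\bar\Psi w$ and $\zeta=z-1/(2L)$. By eq. (9),
$$\operatorname{Im}J=\tfrac12\sigma_x-z\sigma+\rho+\tfrac12\operatorname{Re}(\bar\Psi w)^2,\qquad(|w|^2)_x=2z|w|^2-2\sigma(1+|w|^2).$$
Integrate both identities against $\varphi$ and add $\zeta/2$ times the second to the first. With $a^2=\int\varphi|\Psi-\zeta w|^2$, this gives
$$\int\varphi\operatorname{Im}J=\frac{(\zeta|w|^2-\sigma)(x_1)}{2L}+a^2+\int\varphi\big[\tfrac12\operatorname{Re}(\bar\Psi w)^2-\zeta\sigma|w|^2\big].$$
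The last integral is bounded in modulus by $\mathcal Q=\int\varphi|w|^2(\rho+\zeta^2|w|^2)$.

To estimate $\mathcal Q$, put $f=\sqrt\varphi\,w$. Then $f'=\sqrt\varphi(\zeta w-\Psi-\bar\Psi w^2)$, so $\|f'\|^2\le2a^2+2\mathcal Q/z$. Since $\varphi$ decreases,
$$|wf|(x)\le2\int_x^\infty\varphi^{-1/2}|ff'|\le2\|w\|\|f'\| .$$
Integration by parts now yields
$$\int\varphi|w|^4=\int\varphi^{-1}|f|^4\le4L\int|w|^2|ff'|\le8L\|w\|^2\|f'\|^2 .$$
Therefore
$$\mathcal Q\le2a^2/z+3\zeta^2\int\varphi|w|^4\le2a^2/z+192L(a^2+\mathcal Q/z),$$
and $\mathcal Q\le a^2/4$ for large $v$. Writing $\mathcal D=\|f'\|^2+z|w(x_1)|^2$, we obtain
$$\int\varphi\operatorname{Im}J\ge c\mathcal D-C\rho(x_1)/z .$$

*The force term.* On $[x_1,x_0]$ we have $h\lesssim d$ and $\|r\|\lesssim(F/z)\|w\|$. On the same interval, $\|w\|^2\lesssim d|w(x_1)|^2+d^2\|f'\|^2\lesssim d^2\mathcal D$. By Young's inequality,
$$\dot D_z\ge-C\rho(x_1)/z-Cd^4F^2z^{-2}\int_{x_1}^{x_0}\rho .$$
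Integrate in $t$ and $z$, and use Lemma 2 and eq. (7). It follows that $\int D_z\,dz$ decreases by at most $o(1)$ between $t''$ and $t$.

Finally, we have the three bounds
$$\|w-(z-\partial_x)^{-1}\Psi\|\le z^{-2},\qquad\|[\sqrt h,(z-\partial_x)^{-1}]\|\lesssim z^{-3/2},\qquad\|\sqrt h-\sqrt{h_0}\|_\infty\lesssim\sqrt d,$$
the second by Schur's test. Since $\operatorname{Im}(z-ip)^{-1}=p/(z^2+p^2)$, they give, uniformly in time,
$$\frac2\pi\int D_z\,dz=\big\langle m(p/\sqrt v)\sqrt{h_0}\Psi,\sqrt{h_0}\Psi\big\rangle+o(1).$$
The right side is at most $\int_{x_0}^\infty\rho+o(1)$. ∎

Let $N_{II}$ and $E_{II}$ denote the mass and energy in region II. The next statement reduces their final values to a problem in finite time.

**Proposition 4.** *Assume eq. (7) and $\|Y(t')\|\lesssim q$. Suppose that at some time $t''\ge t'$, for each $\varepsilon>0$, the following hold up to errors $O(\varepsilon)+o(1)$:*

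- *$\Psi=\Psi_-+\Psi_+$ and $\|\Psi_+\|^2=\Theta$;*
- *$\Psi_-$ vanishes where $B\le2Q$;*
- *$\Psi_+$ is supported where $x-x_0\gg1$, and its momenta lie in $[c_\varepsilon\sqrt v,C_\varepsilon\sqrt v]$ with $c_\varepsilon>0$.*

*Then $\int_{x_0}^\infty\rho=\Theta+o(1)$ uniformly for $t\ge t''$. For all sufficiently large $t$, both $N_{II}$ and $E_{II}/E$ equal $\Theta+o(1)$.*

*Proof.* For the lower bound, choose $\kappa$ so that $m\ge1-\varepsilon$ on $[c_\varepsilon,C_\varepsilon]$ and apply Lemma 3.

For the upper bound, let $\vartheta=\min(1,(2-B/Q)_+)$, which equals 1 for $x\ge x_0$. Since $j\le|Y|^2/(4B)$,
$$\frac d{dt}\int\vartheta\rho\le\frac1{4Q^2}\int\omega|Y|^2 .$$
By Lemma 2, $\int\vartheta\rho$ increases by at most $O(q^2/Q^2)$ from its value $\Theta+O(\varepsilon)+o(1)$ at $t''$. Now let $\varepsilon\to0$.

The ramp empties as $t\to\infty$, which gives the claim for $N_{II}$. Since $|\Psi_x|^2\le2|Y|^2+2B^2\rho$, we then have $E_{II}=V_0N_{II}+O(q^2)$. ∎

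## 4 Results

As in [2], the transmission coefficients are $T_N(t)=N_{II}$ and $T_E(t)=E_{II}/E$. Put $\mathcal C=\mathrm{Bi}+i\,\mathrm{Ai}$ and
$$\mathcal A(\nu)=\frac{4\nu}{\pi\,|\mathcal C'(-\nu^2)-i\nu\,\mathcal C(-\nu^2)|^2}.$$
For $\ell>0$, let $U$ solve the NLSE without potential from a chirped soliton:
$$iU_t=-\tfrac12U_{yy}-|U|^2U,\qquad U(0,y)=e^{-iy^2/2\ell}S(y).\tag{11}$$
Define
$$\Theta_0=\frac1{1+e^{2\pi s}},\qquad\Theta_1(b)=\frac\pi2\int_s^\infty\mathcal A\big(b^{1/3}\sqrt{2(p-s)}\big)\operatorname{sech}^2\pi p\,dp,$$
$$\Theta_2(\ell)=\int_{\ell s}^\infty|U(\ell,y)|^2dy,\qquad\Theta_2(0)=\Theta_0 .$$

**Theorem.** *Fix $s\in\mathbb R$ and $C_0>0$. For $T=T_N$ and for $T=T_E$,*
$$\limsup_{t\to\infty}\Big|T(t)-\Big[\Theta_1\Big(\frac{x_0}{\sqrt v}\Big)+\Theta_2\Big(\frac{2x_0}v\Big)-\Theta_0\Big]\Big|\longrightarrow0\qquad(v\to\infty),$$
*uniformly for $0\le x_0\le C_0v$ and $t_0\le-1$. The functions $\Theta_1,\Theta_2$ are continuous on $[0,\infty)$, with $\Theta_1(0)=0$ and $\Theta_1(\infty)=\Theta_0$. If $s>0$, then $\Theta_2(\infty)=0$.*

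**Corollary.** *Let $s>0$ and $\varepsilon>0$. There is $C$ such that, for all large $v$ and then all large $t$, both coefficients are*

- *below $\varepsilon$ for $x_0=0$,*
- *above $\Theta_0-\varepsilon$ for $x_0=v^{3/4}$,*
- *below $\varepsilon$ for $x_0=Cv$.*

*In particular, they are not monotonic in $x_0$.*

The corollary is immediate from the theorem. To prove the uniformity, it suffices to treat sequences along which $x_0/\sqrt v\to b\in[0,\infty]$ and $2x_0/v\to\ell_0$. We show that the transmission tends to $\Theta_1(b)$ if $b<\infty$, and to $\Theta_2(\ell_0)$ if $b=\infty$. The properties of $\Theta_1$ and $\Theta_2$ are checked in Section 4.3.

### 4.1 Steep ramps: $b<\infty$

**Stationary states.** Put $\alpha=(2F)^{1/3}\gtrsim\sqrt v$, with $\alpha=\infty$ for $x_0=0$. Let $Hu_k=\frac12k^2u_k$, where
$$u_k=e^{ikx}+\mathfrak re^{-ikx}\quad(x<0),\qquad u_k=\mathfrak t\,e^{ik'(x-x_0)}\quad(x>x_0).$$
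Here $k'=\sqrt{k^2-2V_0}$ is positive or positive imaginary. We consider $k-v$ in a compact subset of $\mathbb R\setminus\{s\}$, so $|k'|\asymp\sqrt v$.

On the ramp, $u_k/\mathfrak t=c_+\bar{\mathcal C}(Z)+c_-\mathcal C(Z)$ with $Z=\alpha(x-x_0)-k'^2/\alpha^2$. At the top, $Z$ is bounded and the Cauchy data are $(1,ik'/\alpha)$. Hence $|c_+|+|c_-|\asymp1$. At the bottom, $Z=-k^2/\alpha^2$ and $|u_k|^2+|u_k'|^2/k^2\le4$. The Airy asymptotics therefore give
$$|\mathfrak t|^2\lesssim1+v/\alpha\lesssim\sqrt v,\qquad|u_k|^2\lesssim\sqrt v\,(1+\alpha|x-x_0|)^{-1/2}\ \text{ on the ramp}.\tag{12}$$
For $x_0=0$ the first bound follows from $\mathfrak t=2k/(k+k')$.

The probability $\mathcal T=1-|\mathfrak r|^2$ equals $(k'/k)|\mathfrak t|^2$ for real $k'$, and is zero otherwise. If $b=0$, eq. (12) gives $\mathcal T\to0$.

If $b>0$, then $\alpha\sim b^{-1/3}\sqrt v$ and $Z\to-\infty$ at the bottom. There $\bar{\mathcal C}$ is the incident wave, so $|\mathfrak t|^{-2}\sim|c_+|^2\alpha/(\pi k)$. A Wronskian at the top gives $|c_+|=\frac\pi2|\mathcal C'(-\nu^2)-i\nu\,\mathcal C(-\nu^2)|$ with $\nu=k'/\alpha$. In both cases,
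$$\mathcal T(v+p)\to\mathcal A\big(b^{1/3}\sqrt{2(p-s)}\big),\qquad p>s.\tag{13}$$

**The collision is linear.** Take $g\in C_c^\infty(\mathbb R\setminus\{s\})$ with $\|g\|=1$ and $\|g-\hat S\|\le\varepsilon$. The function
$$\psi=(2\pi)^{-1/2}\int u_k(x)e^{-ik^2t/2}g(k-v)\,dk$$
solves $i\psi_t=H\psi$ and has norm 1, by stationary scattering theory. For $x<0$ it is a sum of free waves $\psi_{\rm in}+\psi_{\rm ref}$. For $x>x_0$ it is a free wave $\psi_{\rm tr}$ plus an evanescent part. Considered on the whole line,
$$\|\psi_{\rm tr}\|^2=1-\|\psi_{\rm ref}\|^2=\int\mathcal T(v+p)|g(p)|^2dp=\Theta_1(b)+O(\varepsilon)+o(1).\tag{14}$$

We claim that $\|\psi\|_{L^6(\mathbb R^2)}\lesssim1$. For the free waves this is Strichartz's estimate. For a part whose stationary states are bounded by $\lambda(x)$, Plancherel's theorem in $t$ gives
$$\int|\psi|^2dt\lesssim\lambda^2/v,\qquad\int|\psi|^6dt\lesssim\lambda^6/v .$$
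By eq. (12), $\int\lambda^6dx\lesssim v$ both on the ramp and for the evanescent part. This proves the claim.

Let $\delta=A/\sqrt v$ with $A$ fixed. At $t=-\delta$, the wave $\psi_{\rm in}$ has mass $o(1)$ in $x>0$. It is orthogonal to $\psi_{\rm ref}$, so $\langle\psi,\psi_{\rm in}\rangle=1+o(1)$. Together with eq. (6), this gives $\|\Psi(-\delta)-\psi(-\delta)\|\le\varepsilon+o(1)$. Next,
$$\tfrac d{dt}\|\Psi-\psi\|\le\||\Psi|^3\|\le2\|\Psi\|_\infty^2\|\Psi-\psi\|+8\|\psi\|_6^3 .$$
Lemma 1 gives $\int_{-\delta}^\delta\|\Psi\|_\infty^2\lesssim A^{2/3}$, while $\int_{-\delta}^\delta\|\psi\|_6^3\lesssim\delta^{1/2}$. Apply Gronwall's inequality and let $\varepsilon\to0$, to get
$$\sup_{|t|\le\delta}\|\Psi(t)-e^{-i(t+\delta)H}\Psi(-\delta)\|\to0 .$$
This remains true if $A\to\infty$ slowly enough, with $\delta\to0$. We make such a choice. By unitarity, $\|\Psi-\psi\|\le\varepsilon+o(1)$ on $[-\delta,\delta]$ for every $g$ as above.

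**The outgoing state.** Let $t'\in[\delta/2,\delta]$ minimize the mass of $\Psi$ in $[0,x_0+\sqrt A]$. The time integral of the mass on the ramp is $O(v^{-1/2})$, by eq. (4). That of the mass of $\psi$ in $[x_0,x_0+\sqrt A]$ is $O(\sqrt{A/v})$, by eq. (12). Both are $\ll\delta$, so the minimum is $o(1)$.

At time $t'$ the wave $\psi_{\rm in}$ has left $x<0$, and the evanescent part is negligible beyond $x_0+\sqrt A$. Hence
$$\Psi(t')=1_{x<0}\,\psi_{\rm ref}+1_{x>x_0+\sqrt A}\,\psi_{\rm tr}+O(\varepsilon)+o(1).\tag{15}$$
Comparison of norms, using eq. (14), shows that removing the indicator functions costs only $O(\sqrt\varepsilon)+o(1)$. The momenta of $\psi_{\rm ref}$ are $-v+O(1)$. Those of $\psi_{\rm tr}$ are positive and $\asymp\sqrt v$.

If $b=0$, eqs. (3), (14) and (15) give $P(t')=-v+o(v)$. Since $P$ decreases, for all $t\ge t'$ we have
$$\|\Psi_x+iv\Psi\|^2+2\int V\rho=2E+\int\rho^2+2vP+v^2=o(v^2).$$
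Once the ramp has emptied, this gives $N_{II}=o(1)$ and $E_{II}=o(v^2)$, as required.

If $b>0$, write $\Theta=\Theta_1(b)$ and let $B_0$ be the function $B$ with $q=0$. By eq. (15), $B_0\Psi(t')=v\psi_{\rm ref}+O(v\sqrt\varepsilon)+o(v)$. Hence $\|B_0\Psi\|^2$ and $-\int B_0j$ both equal $v^2(1-\Theta)+o(v^2)$. So does $\|\Psi_x\|^2$, by energy conservation. It follows that $q_0=\|\Psi_x+iB_0\Psi\|=o(v)$ at $t'$.

Take $q=\max(q_0,v^{3/4})$, $Q=\sqrt{qv}$ and $d=v^{-1/2}$. Since $F\asymp v^{3/2}$, eq. (7) holds. Also $\|Y(t')\|\le2q$. Proposition 4, with $t''=t'$, finishes this case.

### 4.2 Long ramps: $b=\infty$

Put
$$\ell=v/F\to\ell_0,\qquad\hbar=\frac1{\ell\sqrt v}\to0 .$$
Thus $\hbar\gtrsim v^{-1/2}$ and $F=\hbar v^{3/2}$. Near the top we use the variables
$$\xi=(x-x_0)/\ell,\qquad\tau=\sqrt v\,(t-\ell)/\ell .$$
Let $t_2$ and $t_3$ correspond to $\tau_2=-v^{1/8}$ and $\tau_3=\sqrt v\,\hbar^{0.7}\gg|\tau_2|$. The choices
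$$q=v\hbar^{3/4},\qquad Q=v\hbar^{0.72},\qquad d=\hbar^{-1/3}v^{-1/2}$$
satisfy eq. (7). The two terms in its last condition are $\hbar^{1/12}$ and $\hbar^{5/12}$.

**Bounds for $U$.** The Strichartz bound for eq. (11) gives $\int_I\|U\|_\infty^2\lesssim|I|^{1/2}$ for $I\subset[0,\ell]$ [16]. The operators $\partial_y$ and $\Gamma=y+i(t-\ell)\partial_y$ commute with the free equation. Both satisfy the standard estimate $\|\Gamma^n(|U|^2U)\|\lesssim\|U\|_\infty^2\|\Gamma^nU\|$.

Initially $\|\Gamma^nU\|\lesssim\ell^n$ and $\|\partial_y^nU\|\lesssim\ell^{-n}$. By Gronwall's inequality these bounds persist on $[0,\ell]$. Equivalently, the profiles
$$G_t(\eta)=\ell^{1/2}\big(e^{-i(t-\ell)\partial_y^2/2}U(t)\big)(\ell\eta)$$
are bounded in the Schwartz class. Consequently,
$$\|y^n\partial_y^{n'}U\|\lesssim\big(\ell+(\ell-t)/\ell\big)^n\ell^{-n'},\qquad\|G_t-G_\ell\|\lesssim(\ell-t)^{1/2}.\tag{16}$$
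Explicitly, $G_0=i^{-1/2}e^{i\ell\eta^2/2}\hat S$. So $G_\ell\to i^{-1/2}\hat S$ if $\ell_0=0$. If $\ell_0>0$, then $G_\ell$ converges by continuous dependence on the data. In either case
$$G_{t_2}(\cdot+s)\to G\ \text{ in }L^2,\qquad\int_0^\infty|G|^2=\Theta_2(\ell_0).\tag{17}$$

**The lower corner acts as a lens.** Let $X=vt-\frac12Ft_+^2$ and $y=x-X$. Write $\Psi=e^{i(\dot Xy+\theta)}\phi(t,y)$, where $\dot\theta=\frac12\dot X^2-FX_+$ and $\theta(0)=0$. For $t\le\ell$, $\phi$ solves the NLSE with potential
$$W-F(y+X-x_0)_+,\qquad W=\begin{cases}F(y+X)_+,&t<0,\\F(y+X)_-,&t>0.\end{cases}$$
Set $U=e^{it/8}S$ for $t<0$. We approximate $\phi$ by $e^{-i\Phi}U$, where
$$\Phi=\frac{(y+vt)_+^2}{2\ell}\quad(t<0),\qquad\Phi=-\frac{(y+vt)_-^2}{2\ell}\quad(t>0).$$
The chirp in eq. (11) makes this approximation continuous at $t=0$. Let $\tilde\Psi$ be the corresponding approximation of $\Psi$.

Apart from a phase and the contribution of the upper corner, the residual is
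$$(\Phi_t-W)U-i\Phi_yU_y-\tfrac i2\Phi_{yy}U-\tfrac12\Phi_y^2U .$$
It is supported in $|y|\ge v|t|/2$, where $|\Phi_t-W|\le\frac12F^2t^2\le2y^2/\ell^2$. By eq. (16), its norm is $\lesssim\ell^{-2}(1+v|t|)^{-2}$. Its time integral is thus $\lesssim\hbar^2$.

For $0\le t\le t_2$, the upper corner lies at $y=\ell(s+\tau^2/2)$, whereas the width in eq. (16) is $\ell(1+\hbar|\tau|)$. Its contribution is therefore $O(v^{-n})$ for every $n$. For $t<0$ it is exponentially small.

Start at $t=-v^{-3/4}$, using eq. (6). As long as $\|\Psi-\tilde\Psi\|\le\hbar$, Lemma 1 gives
$$\int\|\Psi\|_\infty^2dt\lesssim1+(\ell^2v\hbar^2)^{1/3}=2 .$$
Eq. (5) then improves the assumed bound. By continuity,
$$\|\Psi-\tilde\Psi\|\lesssim\hbar^2\quad\text{up to }t_2 .\tag{18}$$

**The passage at the top is linear.** Since $V_0-V\le\min(V_0,F|x-x_0|)$, eqs. (16) and (18) give
$$\Delta(t_2)\lesssim v^2\hbar^4+v\tau_2^2\lesssim q^2 .$$
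By eq. (3), $\|Y(t_2)\|\lesssim q$. Furthermore $|\dot\Delta|\le F\|\Psi_x\|$, so on $[t_2,t_3]$
$$\|\Psi_x\|\lesssim q+F(t_3-t_2)\lesssim v\hbar^{0.7}.$$
Lemma 1 now yields
$$\int_{t_2}^{t_3}\|\Psi\|_\infty^2dt\lesssim(\ell^2\hbar^{1.4}v\hbar^{0.7})^{1/3}=\hbar^{1/30}.$$
Thus, up to $o(1)$, the function $\ell^{1/2}e^{iV_0t}\Psi$ evolves on $[\tau_2,\tau_3]$ by
$$i\hbar\psi_\tau=-\tfrac12\hbar^2\psi_{\xi\xi}+\mathcal V\psi,\qquad\mathcal V=\max\big(\min(\xi,0),-v/2-s\big).\tag{19}$$
If $\mathcal V$ is replaced by $\xi$, eq. (19) has the exact solutions
$$\mathcal S(\tau)G=e^{i\Sigma_0/\hbar}\big(e^{i\hbar\tau\partial^2/2}G\big)(\xi+\tau^2/2),\qquad\Sigma_0=-\tau\xi-\tau^3/6 .$$
By eqs. (17) and (18), our data at $\tau_2$ equal $\mathcal S(\tau_2)G+o(1)$, up to a constant phase. Choose $G_\pm\in C_c^\infty(\pm\eta>0)$ with $\|G-G_+-G_-\|\le\varepsilon$. We follow the two pieces separately.

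**The reflected piece.** At distance $D\ge c$ from the support of $G_\pm$, integration by parts in the free kernel gives
$$|e^{i\hbar\tau\partial^2/2}G_\pm|\lesssim|\hbar\tau|^{n-1/2}D^{-n}\quad\text{for every }n.$$
For $G_-$, the set where $\mathcal V\ne\xi$ has $D\gtrsim1+\tau^2$ throughout $[\tau_2,\tau_3]$, because $\tau_3^2\ll v$. Hence
$$\hbar^{-1}\|(\mathcal V-\xi)\mathcal S(\tau)G_-\|\lesssim\hbar(1+\tau^2)^{-1}.$$
So $\mathcal S(\tau)G_-$ approximates the solution of eq. (19) to $o(1)$. At $\tau_3$ it is concentrated in $\xi\le-\tau_3^2/4$. There $B^2\gtrsim v\tau_3^2\gg Q^2$.

**The transmitted piece.** The same argument applies to $G_+$ up to a fixed time $-\tau_1$, where $\tau_1^2/2$ exceeds the support of $G_+$. Afterwards we use rays labelled by $\eta=k^2/2$, $k>0$:

| | position $\xi$ | phase $\Sigma$ | $\partial\xi/\partial\eta$ |
|---|---|---|---|
| $\tau\le-k$ | $(k^2-\tau^2)/2$ | $\Sigma_0$ | $1$ |
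| $\tau\ge-k$ | $k\tau+k^2$ | $k\xi-k^2\tau/2-k^3/3$ | $2+\tau/k$ |

The rays do not cross, since $\partial\xi/\partial\eta\ge1$. The phase is $C^1$ and solves the Hamilton–Jacobi equation. The amplitude $a=G_+(\eta)(\partial\xi/\partial\eta)^{-1/2}$ is continuous and solves the transport equation. Thus $ae^{i\Sigma/\hbar}$ satisfies eq. (19) with a residual of modulus $\frac12\hbar^2|a_{\xi\xi}|$. At $-\tau_1$ it equals $\mathcal S(-\tau_1)G_++o(1)$.

Let $e$ be its difference from the solution of eq. (19) with the same data at $-\tau_1$. For $|\tau|\le\tau_1$, $a_{\xi\xi}$ is a measure of bounded total mass. Since $|\mathcal V'|\le1$, we also have $\|e_\xi\|\lesssim1/\hbar$. Therefore
$$\tfrac d{d\tau}\|e\|^2\lesssim\hbar\|e\|_\infty\lesssim\hbar^{1/2}.$$
For $\tau\ge\tau_1$ the amplitude is smooth, and $\|a_{\xi\xi}\|\lesssim\tau^{-2}$. Hence $\|e\|=o(1)$ for all $\tau\ge-\tau_1$.

After $\tau_1$ this wave is supported in $\xi>0$, so it also follows the free evolution up to $o(1)$. Its momentum distribution is therefore the one at $\tau_1$. In the original variables, this is concentrated on the values $k\sqrt v$ with $k^2/2\in\operatorname{supp}G_+$. At $\tau_3$ the wave is supported in $x-x_0\gtrsim\ell\tau_3=\hbar^{-0.3}\gg1$. Its mass is $\Theta_2(\ell_0)+O(\varepsilon)$.

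Proposition 4, with $t'=t_2$ and $t''=t_3$, finishes this case.

### 4.3 Limiting values

The function $\mathcal A$ is continuous and vanishes at 0. It is at most 1 by eq. (13), and tends to 1 at infinity by the Airy asymptotics. Since $\int_s^\infty|\hat S|^2=\Theta_0$, dominated convergence gives the claims about $\Theta_1$. The continuity of $\Theta_2$, including at $\ell=0$, was shown in deriving eq. (17).

As $\ell\to\infty$, $U(0)\to S$ in $H^1$. The orbital stability theorem [17] states that the $H^1$ distance of $U(t)$ from $\{e^{i\theta}S(\cdot-y_1)\}$ then tends to zero uniformly in $t$. Since $U$ is even, the translation $y_1$ tends to zero as well. For $s>0$, the mass beyond $y=\ell s$ therefore tends to zero. This completes the proof of the theorem. ∎

## 5 Summary and conclusions

We have obtained the final transmission of a fast soliton near threshold, for all ramp widths up to order $v$. For $V_0$ above the kinetic energy, the nonmonotonicity results from two mechanisms.

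A steep ramp reflects even those Fourier components which have enough energy to pass. This quantum reflection disappears at $x_0\sim\sqrt v$. For $\sqrt v\ll x_0\ll v$ the ramp is a perfect velocity filter, and it transmits the fraction $1/(1+e^{2\pi s})$.

At $x_0\sim v$ the climb lasts long enough for the nonlinearity to act. The lower corner chirps the soliton, the chirped pulse evolves by eq. (11), and the upper corner cuts it at the turning time. As the ramp becomes longer, the soliton holds on to its fast components and the transmission falls to zero. This fall is purely nonlinear: without the cubic term in eq. (11), $\Theta_2$ would equal $\Theta_0$ for every $\ell$.

The theorem is asymptotic in $v$ and gives no error bound at the value $v=0.8$ used in [2]. It determines the division of mass and energy, but not the number of solitons in each outgoing wave. Widths $x_0\gg v$, and the reflection windows reported in [3], are not covered.

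## References

[1] J. C. Bronski, R. L. Jerrard, Math. Res. Lett. 7 (2000) 329.

[2] H. Frauenkron, P. Grassberger, *Interaction of nonlinear Schrödinger solitons with an external potential*, arXiv:chao-dyn/9506011.

[3] H. Frauenkron, *Nonlinear Schrödinger solitons scattering off an interface*, arXiv:patt-sol/9812006.

[4] S. L. Cornish et al., *Quantum reflection of bright matter-wave solitons*, arXiv:0802.4362.

[5] O. J. Wales et al., *Splitting and recombination of bright-solitary-matter waves*, arXiv:1906.06083.

[6] J. Holmer, J. Marzuola, M. Zworski, Commun. Math. Phys. 274 (2007) 187.

[7] K. Datchev, J. Holmer, Commun. Partial Differ. Equ. 34 (2009) 1074.

[8] W. K. Abou Salem, C. Sulem, Canad. J. Math. 63 (2011) 1201.

[9] C. C. Hogan, J. Murphy, *Transmission of fast solitons for the NLS with an external potential*, arXiv:2310.06769.

[10] G. Perelman, Math. Res. Lett. 16 (2009) 477.

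[11] Y. Brenier, Commun. Partial Differ. Equ. 25 (2000) 737.

[12] V. E. Zakharov, A. B. Shabat, Sov. Phys. JETP 34 (1972) 62.

[13] B. Harrop-Griffiths, R. Killip, M. Vişan, Forum Math. Pi 12 (2024) e6.

[14] F. Planchon, L. Vega, Ann. Sci. Éc. Norm. Supér. 42 (2009) 261; J. Colliander, M. Grillakis, N. Tzirakis, Commun. Pure Appl. Math. 62 (2009) 920.

[15] H.-H. Chen, C.-S. Liu, Phys. Rev. Lett. 37 (1976) 693.

[16] T. Cazenave, *Semilinear Schrödinger Equations*, AMS, 2003.

[17] T. Cazenave, P.-L. Lions, Commun. Math. Phys. 85 (1982) 549.
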